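\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}_p}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CC}{{\mathcal C}{\mathcal C}^\omega_*}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\op}{\otimes_\pi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{deflem}[theorem]{Definition and Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\mbox{}\hfill $\Box$\medskip}

\title{Topological $K$-theory of projective tensor products:\\
failure of the K\"unneth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Cyclic homology theories for Banach algebras are meant to replace topological $K$-theory by something that can be computed with chain complexes. Puschnigg's local cyclic homology \cite{Pu1} was designed for this purpose. In \cite{Pu2} he determined it for the group Banach algebra $C=\ell^1(\Gamma)$ of a word-hyperbolic group. Combined with Lafforgue's proof of the Bost conjecture for these groups \cite{La}, his calculation yields an isomorphism
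\begin{equation}\label{ideal}
\CC(C)\,\simeq\,K_*(C)\otimes\C
\end{equation}
in the derived ind-category between the analytic cyclic bicomplex and complexified $K$-theory. The question behind such results is whether (\ref{ideal}) can hold in general, for this or for some better cyclic theory. One would hope for it at least for algebras with the approximation property, on which the local theory behaves best.

This leads to a problem about $K$-theory alone. Cyclic complexes turn projective tensor products of algebras into tensor products of complexes, so $K$-theory would have to be multiplicative as well. The precise form of this property is the rational {\bf K\"unneth formula}. It asserts that the external product
\begin{equation}\label{kappa}
\kappa_{A,B}:\,K_*(A)\otimes K_*(B)\otimes\Q\,\longrightarrow\,K_*(A\op B)\otimes\Q
\end{equation}
is bijective. We show that it is false.

\begin{theorem}\label{main}
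There exists a Banach algebra $A$, isometric to $\ell^1$ as a Banach space, such that
$$
K_*(A)=0\qquad\text{and}\qquad K_*(A\op A)\otimes\Q\neq0 .
$$
There also exists a closed subalgebra $A_1$ of a separable nuclear $C^*$-algebra such that $K_*(A_1)=0$ and $K_*(A_1\op A)\otimes\Q\neq0$.
\end{theorem}

Consequently no homology theory with a K\"unneth formula can agree with complexified $K$-theory, even on the Banach algebras whose underlying space is $\ell^1$. The same holds on the level of complexes. In particular (\ref{ideal}) fails for an algebra with the metric approximation property (Theorem \ref{cyclic}), and no change of definition that keeps the tensor product theorem can repair this.

The theorem is derived from an explicit example. Let $T$ be the free algebra without unit on generators $x_t$, $t\in\F$, where $p$ is a large prime, and put
\begin{equation}\label{Phi}
\Phi\,=\,\frac1p\sum_{t\in\F}x_t\otimes x_t\,\in\,T\otimes T .
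\end{equation}
We construct two Banach completions $R$ and $S$ of $T$ with the following properties. First, $\|\Phi-\Phi^2\|\le\frac1{10}$ in $R\op S$, so that functional calculus produces an idempotent $e$. Second, the bilinear form that counts the rotations carrying one word into another is bounded on $R\times S$. It therefore defines a trace $\tau$ on $R\op S$. The numbers $\tau(\Phi^m)$ converge rapidly to $1$, which gives $\tau(e)=1$. On the other hand, fixing one argument of the bilinear form in $T$ gives a trace that factors through a nilpotent algebra. This forces $\tau$ to vanish on all external products.

The first property requires the two norms to be small, and the second requires them to be large. We reconcile them by a device from the approximation problem for Banach spaces. In Davie's version \cite{Da} of Enflo's counterexample \cite{En}, the difference of two normalized identity tensors is rewritten by means of the characters of a finite abelian group, and thereby becomes small in a projective tensor norm. There the two tensors belong to consecutive blocks of a Banach space. Here they are $\Phi$ and its own square, and the estimates have to survive multiplication. We obtain them from a transfer matrix, that is, from a weighted automaton in the sense of Sch\"utzenberger \cite{Sz}. A final construction replaces any separable Banach algebra by one on the space $\ell^1$, changing the $K$-theory of its tensor products only by a shift. So the phenomenon does not depend on bad properties of the underlying Banach space.

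We now compare this with what is known for $C^*$-algebras. There the K\"unneth formula was established in increasing generality by Atiyah \cite{At}, Schochet \cite{Sc}, and Rosenberg and Schochet \cite{RS}. Counterexamples for the minimal and the maximal tensor product come from work of Skandalis \cite{Sk}; see \cite{Uu} and the introduction of \cite{Wi}. They rest on Kazhdan's property (T) and on the choice of a $C^*$-tensor norm. We know of no earlier counterexample for the projective tensor product. The algebra $A_1$ is not self-adjoint, and our results do not decide the K\"unneth problem for exact or nuclear $C^*$-algebras.

Section 2 collects the facts on $K$-theory that we use. Section 3 introduces a family of vectors given by exponential sums, and section 4 contains the norm estimates. The idempotent and the trace are constructed in section 5. Section 6 explains how to pass to algebras without $K$-theory and to algebras on $\ell^1$. The main results are proved in section 7.

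\section{$K$-theory of projective tensor products}

\subsection{Standard facts \cite{Bl}, \cite{CMR}}

Banach algebras are complex and need not have a unit. We write $D^+=D\oplus_1\C$ for the unitization, $\Sigma D=C_0((0,1),D)$ for the suspension and $\op$ for the completed projective tensor product. The symbol $\tr$ denotes the sum of the diagonal entries of a matrix.

We use Bott periodicity, matrix stability, and the six-term sequence of an extension. If $D$ is the closure of an increasing sequence of closed subalgebras $D_n$, then $K_*(D)=\varinjlim K_*(D_n)$. The $K$-groups of a separable Banach algebra are countable. Call $D$ {\bf null-homotopic} if its identity is joined to zero by a pointwise continuous path of bounded endomorphisms. Then $D\op B$ is null-homotopic as well, and $K_*(D\op B)=0$ for every $B$.

A bounded trace $\tau$ on a unital Banach algebra $D$ induces a homomorphism $\tau_*:K_0(D)\to\C$, $[q]\mapsto\tau(\tr q)$. Under the Bott isomorphism $K_0(D)\simeq\pi_1(GL_\infty(D))$ it sends the class of a $C^1$-loop $U$ to
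\begin{equation}\label{winding}
\frac1{2\pi i}\int_0^1\tau\big(\tr(\dot UU^{-1})\big)\,dt ,
\end{equation}
see \cite{HS}. We also need the density theorem.

\begin{theorem}\label{density} {\rm\cite{Bo}, \cite{Ni}}
Let $\varphi:M\to J$ be a bounded homomorphism of Banach algebras with dense range. Suppose that a matrix over $M^+$ is invertible whenever its image over $J^+$ is invertible. Then $\varphi_*:K_*(M)\to K_*(J)$ is an isomorphism.
\end{theorem}

\subsection{Exactness}

The projective tensor product does not preserve all extensions, but $K$-theory does not notice this.

\begin{lemma}\label{module}
Let $C$ be a Banach algebra, let $M$ be a left Banach $C$-module with $\|cm\|\le\|c\|\,\|m\|$, and let $\varphi:M\to C$ be a contractive $C$-linear map. With the product $m\cdot m'=\varphi(m)m'$ the space $M$ is a Banach algebra. The closure $J$ of $\varphi(M)$ is a subalgebra of $C$, and $\varphi$ induces an isomorphism $K_*(M)\simeq K_*(J)$.
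\end{lemma}

\begin{proof}
The identity $\varphi(\varphi(m)m')=\varphi(m)\varphi(m')$ shows that the product is associative and that $\varphi$ is a homomorphism. Let $m$ be a square matrix over $M$, and suppose that $1+\varphi(m)$ has an inverse $1+c$ over $J^+$. Put $m'=-m-cm$. Then $\varphi(m')=-(1+c)\varphi(m)=c$, and therefore
$$
m+m'+m'\cdot m=m+m'+cm=0,\qquad m+m'+m\cdot m'=m+(1+\varphi(m))m'=0 .
$$
So $1+m$ is invertible. An arbitrary matrix over $M^+$ with invertible image has invertible scalar part, and is thus reduced to this case. Now Theorem \ref{density} applies.
\end{proof}

\begin{prop}\label{exact}
Let $0\to I\to E\to D\to0$ be an extension of Banach algebras and let $B$ be a Banach algebra. The map $E\op B\to D\op B$ is surjective, its kernel $J$ is the closure of the image of $I\op B$, and $K_*(I\op B)\to K_*(J)$ is an isomorphism. Hence the extension gives a six-term exact sequence for the functor $K_*(-\op B)$.
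\end{prop}

\begin{proof}
By the open mapping theorem we may give $D$ the quotient norm. Surjectivity follows by lifting absolutely convergent series of elementary tensors. A bounded functional on $E\op B$ that vanishes on $I\otimes B$ descends to a bounded bilinear form on $D\times B$, so it vanishes on $J$. By the Hahn--Banach theorem $I\otimes B$ is dense in $J$. Finally apply Lemma \ref{module} with $C=E\op B$ and $M=I\op B$.
\end{proof}

\subsection{The external product}

Let $y=[q]-[q_0]\in K_0(B)$, where $q\in M_n(B^+)$ is an idempotent with scalar part $q_0$. The formulas $a\mapsto a\otimes q$ and $a\mapsto a\otimes q_0$ define homomorphisms $A\to M_n(A\op B^+)$. The difference of the induced maps takes values in the direct summand $K_*(A\op B)$ of $K_*(A\op B^+)$. It is the {\bf external product} $x\mapsto x\times y$. For $y\in K_1(B)=K_0(\Sigma B)$ one composes the same construction with
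$$
K_*(A\op\Sigma B)\,\longrightarrow\,K_*(\Sigma(A\op B))\,\simeq\,K_{*+1}(A\op B).
$$
This defines the map (\ref{kappa}). We denote by ${\mathcal N}_B$ the class of all Banach algebras $A$ for which $\kappa_{A,B}$ is bijective. It contains $\C$ and all null-homotopic algebras.

\begin{lemma}\label{five}
If two of the three algebras in an extension belong to ${\mathcal N}_B$, then so does the third.
\end{lemma}

\begin{proof}
Tensoring the six-term sequence of the extension with the vector space $K_*(B)\otimes\Q$ leaves it exact. The targets of the maps $\kappa$ form an exact sequence by Proposition \ref{exact}. For fixed $y$, the homomorphisms that define $x\mapsto x\times y$ for the three algebras fit together to morphisms of extensions. So $x\mapsto x\times y$ commutes with the boundary maps, up to a sign that depends only on the degrees. The five lemma gives the assertion.
\end{proof}

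\begin{lemma}\label{products}
Let $\tau$ be a bounded trace on $A^+\op B^+$ such that $\tau(a\otimes\tr q)=0$ for all $a\in A^+$ and all idempotent matrices $q$ over $B^+$. Then $\tau_*(x\times y)=0$ for all $x\in K_j(A)$, $y\in K_j(B)$ and $j=0,1$.
\end{l-emma}

\begin{proof}
For $j=0$ the class $x\times y$ is an integral combination of classes $[q'\otimes q]$, and $\tau_*[q'\otimes q]=\tau(\tr q'\otimes\tr q)=0$.

For $j=1$ write $x=[u]$ and $y=[q]-[q(0)]$, where $q$ is a $C^1$-loop of idempotent matrices over $B^+$. Then $x\times y$ is the class of the loop $U(t)U(0)^{-1}$, where
$$
U=1+(u-1)\otimes q,\qquad U^{-1}=1+(u^{-1}-1)\otimes q .
$$
We have
$$
\dot UU^{-1}=(u-1)\otimes\dot q+(u-1)(u^{-1}-1)\otimes\dot qq .
$$
Differentiating $q^2=q$ gives $q\dot qq=0$, so $\dot qq=[\dot qq,q]$ and $\dot q=[[\dot q,q],q]$. Thus $\dot UU^{-1}$ is a sum of commutators with $1\otimes q$, and the integrand in (\ref{winding}) vanishes.
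\end{proof}

\section{Exponential sums}

Fix a prime $p>10^8$ and put
$$
\varepsilon=2/\sqrt p,\qquad \delta=\sqrt\varepsilon<1/70,\qquad \Lambda=\F^3 .
$$
Let $\psi$ be a nontrivial additive character of $\F$. The average over $g\in\Lambda$ is denoted by $\E$. We regard functions on $\F$ as column vectors and functions on $\F^2$ as $p\times p$ matrices. On both spaces $(v,w)=\sum v\bar w$ is the standard scalar product. The operator norm of a matrix $w$ is written $\|w\|_{op}$.

\begin{deflem}\label{frame}
For $g=(\alpha,\beta,\gamma)\in\Lambda$ define the unit vectors
\begin{align*}
\xi_g(t)&=p^{-1/2}\,\psi(\alpha t+\beta t^2+\gamma t^3),\\
\eta_g(s,t)&=p^{-1}\,\psi(\alpha s+\beta t+\gamma(st+1)+s^2t).
\end{align*}
\begin{itemize}
\item[a)] The following orthogonality relations hold:
$$
\E\,\xi_g(t)\bar\xi_g(t')=\frac{\delta_{tt'}}p,\qquad
\E\,\eta_g(s,t)\bar\eta_g(s',t')=\frac{\delta_{ss'}\delta_{tt'}}{p^2},\qquad
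\E\,\xi_g(u)\bar\eta_g(s,t)=0 .
$$
\item[b)] $|(\xi_g,\xi_{g'})-(\eta_g,\eta_{g'})|\le2\varepsilon$ for all $g,g'\in\Lambda$.
\item[c)] $\|\eta_g\|_{op}\le\varepsilon$ for all $g\in\Lambda$.
\end{itemize}
\end{deflem}

\begin{proof}
a) The points $(u,u^2,u^3)$ and $(s,t,st+1)$, for $u,s,t\in\F$, are $p+p^2$ distinct points of $\F^3$. Indeed, $(u,u^2,u^3)=(s,t,st+1)$ would give $u^3=u^3+1$. So the relations follow from the orthogonality of the characters of $\Lambda$.

b) For $g=g'$ both scalar products equal $1$, and their difference is zero. Otherwise let $g-g'=(\alpha,\beta,\gamma)\neq0$. Weil's theorem \cite{We} states that $|\sum_t\psi(f(t))|\le(n-1)\sqrt p$ for every polynomial $f$ of degree $n$ with $1\le n<p$. It gives $|(\xi_g,\xi_{g'})|\le\varepsilon$. Moreover
$$
|(\eta_g,\eta_{g'})|=p^{-2}\,\Big|\sum_s\psi(\alpha s)\sum_t\psi\big((\beta+\gamma s)t\big)\Big| .
$$
This equals $1/p$ if $\gamma\neq0$, and $0$ if $\gamma=0$.

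c) Summing over $t$, one sees that the $(s,s')$-entry of $\eta_g\eta_g^*$ has modulus $1/p$ if $s^2+\gamma s=s'^2+\gamma s'$, and vanishes otherwise. Each row of this Hermitian matrix thus has at most two nonzero entries. Hence $\|\eta_g\|_{op}^2\le2/p$.
\end{proof}

\section{Norm estimates in the free algebra}

\subsection{Two families of quadratic elements}

Let $T$ be the free algebra without unit on the generators $x_t$, $t\in\F$. It has a basis of monomials $x_\mu$, indexed by the nonempty words $\mu$ in the alphabet $\F$. For a vector $v$ and a matrix $w$ put
$$
x(v)=\sum_tv(t)x_t,\qquad x(w)=\sum_{s,t}w(s,t)x_sx_t .
$$
For $g\in\Lambda$ define
\begin{equation}
a_g=x(\xi_g)+x(\eta_g),\qquad b_g=x(\bar\xi_g)-x(\bar\eta_g).
\end{equation}
Recall the tensor $\Phi$ of (\ref{Phi}). Its square is $\Phi^2=p^{-2}\sum x_sx_t\otimes x_sx_t$. Therefore \ref{frame}\,a) gives
\begin{equation}\label{davie}
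\Phi-\Phi^2=\E\,(a_g\otimes b_g).
\end{equation}
It also gives $x_t=p\,\E\,(\xi_g(t)b_g)$, so the elements $b_g$ generate $T$.

\subsection{The rotation pairing}

\begin{definition}
The {\bf rotation pairing} is the following bilinear form $\omega$ on $T\times T$. If $\mu$ and $\nu$ have the same length $m$, then $\omega(x_\mu,x_\nu)$ is the number of $k\in\Z/m\Z$ such that rotating $\nu$ by $k$ places yields $\mu$. If their lengths differ, then $\omega(x_\mu,x_\nu)=0$.
\end{definition}

This number does not change when $\mu$ or $\nu$ is rotated. So $\omega$ is a trace in each variable, and it defines a trace $\tau$ on $T\otimes T$ by $\tau(y\otimes y')=\omega(y,y')$. Exactly $p^{\gcd(k,m)}$ words of length $m$ are fixed by the rotation $k$. Hence
\begin{equation}\label{moments}
\tau(\Phi^m)=p^{-m}\sum_{|\mu|=m}\omega(x_\mu,x_\mu)=1+\theta_m,\qquad 0\le\theta_m\le m\,p^{-m/2}.
\end{equation}

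\subsection{Transfer matrices}

We shall express $\omega$ through representations of $T$ on the Hilbert space
$$
{\mathcal H}=\ell^2\big(\Z\times(\{*\}\sqcup\F)\big).
$$

\begin{definition}
Let $h=(h_n)\in\Lambda^\Z$. The representation $\pi_h:T\to{\mathcal L}({\mathcal H})$ sends $x_t$ to the matrix with the entries
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccc}
row & column & entry\\ \hline
$(n,*)$ & $(n+1,*)$ & $\bar\xi_{h_n}(t)$\\
$(n,*)$ & $(n,t)$ & $\delta$\\
$(n,s)$ & $(n+1,*)$ & $-\delta^{-1}\bar\eta_{h_n}(s,t)$
\end{tabular}
\end{center}
for $n\in\Z$ and $s\in\F$. All other entries are zero. For $y\in T$ we write $\pi_h(y)_{n,n'}$ for the $(p+1)\times(p+1)$ block of $\pi_h(y)$ with row index $n$ and column index $n'$.
\end{definition}

It is convenient to view each line of the table as an arrow from the row to the column, labelled by the letter $t$ and weighted by the entry. A matrix entry of $\pi_h(x_\mu)$ is then the sum, over the paths that spell $\mu$, of the products of their weights.

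\begin{prop}\label{formula}
Let $h_1,\ldots,h_l\in\Lambda$, and extend this sequence to $h\in\Lambda^\Z$ with period $l$. Then
\begin{equation}\label{trace}
\omega(y,\,b_{h_1}\cdots b_{h_l})=\sum_{n=1}^l\tr\pi_h(y)_{n,n+l}\qquad\text{for all } y\in T .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $y=x_\mu$. There are two ways to go from $(n,*)$ to $(n+1,*)$. One may go directly, spelling a letter $t$ with weight $\bar\xi_{h_n}(t)$. Or one may pass through $(n,s)$, spelling $st$ with weight $-\bar\eta_{h_n}(s,t)$. These weights are the coefficients of $x_t$ and $x_sx_t$ in $b_{h_n}$. So the terms in the expansion of $b_{h_1}\cdots b_{h_l}$ correspond to the bi-infinite labelled paths that are invariant under $n\mapsto n+l$. The coefficient of a term is the weight of one period of its path.

Let $x_\nu$ be the monomial of such a term. The vertices of its path with first coordinate in $\{1,\ldots,l\}$ correspond bijectively to the positions of the letters of $\nu$. Starting at such a vertex, one period of the path spells the corresponding rotation of $\nu$. Thus the left side of (\ref{trace}) is the total weight of all paths that spell $\mu$ and lead from some vertex $(n,\sigma)$ with $1\le n\le l$ to $(n+l,\sigma)$. This is the right side.
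\end{proof}

The next estimate is the central one. The linear and the quadratic part of $a_g$ can each give a matrix entry of modulus one, but these two entries cancel.

\begin{prop}\label{small}
One has $\|\pi_h(a_g)\|\le3\delta$ for all $g\in\Lambda$ and $h\in\Lambda^\Z$.
\end{prop}

\begin{proof}
Abbreviate $\xi=\xi_g$, $\eta=\eta_g$, $v_n=\bar\xi_{h_n}$ and $w_n=\bar\eta_{h_n}$. The element $a_g$ involves only paths of length one and two. Listing them, we find three nonzero block diagonals. With respect to the decomposition $\{*\}\sqcup\F$ they are
\begin{align*}
\pi_h(a_g)_{n,n}&=\begin{pmatrix}0&\delta\,\xi^\top\\0&0\end{pmatrix},\\[1mm]
\pi_h(a_g)_{n,n+1}&=\begin{pmatrix}(\xi,\xi_{h_n})-(\eta,\eta_{h_n})&\delta\,v_n^\top\eta\\-\delta^{-1}w_n\xi&-w_n\eta\end{pmatrix},\\[1mm]
\pi_h(a_g)_{n,n+2}&=\begin{pmatrix}v_n^\top\eta\,v_{n+1}&0\\-\delta^{-1}w_n\eta\,v_{n+1}&0\end{pmatrix}.
\end{align*}
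The vectors $\xi$ and $v_n$ have norm one. By \ref{frame}\,c) the matrices $\eta$ and $w_n$ have operator norm at most $\varepsilon$. Together with \ref{frame}\,b) this bounds the norms of the three blocks, uniformly in $n$, by
$$
\delta,\qquad 2\varepsilon+\delta\varepsilon+\varepsilon/\delta+\varepsilon^2,\qquad \varepsilon+\varepsilon^2/\delta .
$$
The norm of $\pi_h(a_g)$ is at most the sum of these numbers. Since $\varepsilon=\delta^2$, the sum equals $2\delta+3\delta^2+2\delta^3+\delta^4$, which is less than $3\delta$.
\end{proof}

\section{An indecomposable idempotent}

\subsection{The two completions}

\begin{definition}\label{RS}
Let $R$ and $S$ be the Hausdorff completions of $T$ with respect to the submultiplicative seminorms
\begin{align*}
\|y\|_R&=\sup_{h\in\Lambda^\Z}\|\pi_h(y)\|,\\
\|y\|_S&=\inf\Big\{\sum|c_{h_1\ldots h_l}|\,2^l\;:\;y=\sum c_{h_1\ldots h_l}\,b_{h_1}\cdots b_{h_l}\Big\}.
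\end{align*}
The infimum is taken over all finite sums of products of any lengths $l\ge1$.
\end{definition}

The first seminorm is finite because the matrices $\pi_h(x_t)$ are banded with uniformly bounded entries. The second is finite because the $b_g$ generate $T$.

\begin{lemma}\label{nuclear}
The algebra $R$ is a closed subalgebra of the separable nuclear $C^*$-algebra
$$
M_{p+1}\big(C(\Lambda^\Z)\rtimes\Z\big)\,\simeq\,M_{p+1}\big(C^*(\Lambda\wr\Z)\big).
$$
\end{lemma}

\begin{proof}
Each $h\in\Lambda^\Z$ defines a regular representation of the crossed product on $\ell^2(\Z)$, and these representations together are faithful. In the representation at $h$, a function of the coordinate $h_0$ acts as the diagonal matrix of its values at the $h_n$, and the generator of $\Z$ acts as the shift. So the matrices $\pi_h(x_t)$ are the images of a single element of $M_{p+1}(C(\Lambda^\Z)\rtimes\Z)$, which does not depend on $h$. The crossed product is the $C^*$-algebra of the amenable group $\Lambda\wr\Z$, by the Fourier transform of $\Lambda$.
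\end{proof}

\begin{prop}\label{both}
\begin{itemize}
\item[a)] $\|\Phi-\Phi^2\|\le\frac1{10}$ in $R\op S$.
\item[b)] $|\omega(y,y')|\le(p+1)\,\|y\|_R\,\|y'\|_S$ for all $y,y'\in T$.
\end{itemize}
\end{prop}

\begin{proof}
We have $\|a_g\|_R\le3\delta$ by \ref{small}, and $\|b_g\|_S\le2$ by definition. So (\ref{davie}) gives $\|\Phi-\Phi^2\|\le6\delta<\frac1{10}$. By (\ref{trace}),
$$
|\omega(y,b_{h_1}\cdots b_{h_l})|\le l\,(p+1)\|y\|_R\le2^l(p+1)\|y\|_R ,
$$
and b) follows from the definition of $\|\cdot\|_S$.
\end{proof}

We extend $\omega$ by continuity to $R\times S$, and then to $R^+\times S^+$ by setting $\omega(1,\cdot)=\omega(\cdot,1)=0$. It remains a trace in each variable. Thus $\tau$ extends to a bounded trace on $R^+\op S^+$.

\subsection{The values of the trace}

\begin{prop}\label{idem}
There is an idempotent $e\in R\op S$ with $\tau(e)=1$.
\end{prop}

\begin{proof}
If $|\zeta|>\frac15$ and $|\zeta-1|>\frac15$, then $|\zeta-\zeta^2|\ge\frac15\cdot\frac45>\frac1{10}$. By \ref{both}\,a) the connected open set
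$$
\Omega=\{\zeta\in\C:\ |\zeta|>\tfrac15,\ |\zeta-1|>\tfrac15\}
$$
is therefore disjoint from the spectrum of $\Phi$. Put
$$
e=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-\Phi)^{-1}\,d\zeta .
$$
This is an idempotent. It lies in $R\op S$ because the contour does not enclose $0$.

The function $G(\zeta)=\tau((\zeta-\Phi)^{-1})$ is holomorphic on $\Omega$. As $\tau(1)=0$, formula (\ref{moments}) shows that for large $|\zeta|$
$$
G(\zeta)=\sum_{m\ge1}\tau(\Phi^m)\,\zeta^{-m-1}=\frac1{\zeta-1}-\frac1\zeta+\sum_{m\ge1}\theta_m\,\zeta^{-m-1}.
$$
The last series converges for $|\zeta|>p^{-1/2}$. By analytic continuation $G$ equals the right side on all of $\Omega$. The only singularity of the right side inside the contour is a simple pole at $\zeta=1$, with residue $1$. Hence $\tau(e)=1$.
\end{proof}

\begin{prop}\label{vanish}
The homomorphism $\tau_*:K_0(R\op S)\to\C$ vanishes on all external products.
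\end{prop}

\begin{proof}
By Lemma \ref{products} it suffices to show that $\omega(y,\tr q)=0$ for every $y\in R^+$ and every idempotent matrix $q$ over $S^+$. This is clear for $y=1$. By continuity we may therefore assume that $y\in T$, say of degree at most $m$.

Let $T_m$ be the quotient of $T$ by the span of the words of length greater than $m$. It is a finite-dimensional nilpotent algebra. The quotient map annihilates all products of more than $m$ factors $b_g$, and there are only finitely many shorter products. So it is bounded for $\|\cdot\|_S$ and extends to a homomorphism $S^+\to T_m^+$. The trace $\omega(y,\cdot)$ factors through this homomorphism and vanishes at $1$. Since $T_m$ is nilpotent, every idempotent matrix over $T_m^+$ is conjugate to a scalar matrix. Hence $\omega(y,\tr q)=0$.
\end{proof}

\section{Changing the factors}

\subsection{Removing the $K$-theory}

The following construction adapts Schochet's geometric resolutions \cite{Sc} to Banach algebras.

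\begin{prop}\label{acyclic}
For every separable Banach algebra $D$ there is a separable Banach algebra $D^\circ$ with $K_*(D^\circ)=0$ such that, for all Banach algebras $B$,
$$
D\in{\mathcal N}_B\quad\Longleftrightarrow\quad K_*(D^\circ\op B)\otimes\Q=0 .
$$
If $D$ is a closed subalgebra of a separable nuclear $C^*$-algebra, then $D^\circ$ may be chosen with the same property.
\end{prop}

\begin{proof}
The construction has three steps.

\medskip\noindent{\bf Step 1:} Realize $D^+$, up to equivalence of norms, as a closed unital subalgebra of ${\mathcal L}(X)$ for a Banach space $X$. If $D$ lies in a separable nuclear $C^*$-algebra $N$, take for $X$ a Hilbert space on which the unitization $N^+$ acts faithfully. Let $D_\infty$ be the closure of $\bigcup_nM_n(D^+)$ in ${\mathcal L}(\ell^2(\N,X))$.

Compression to the first $n$ coordinates is a contractive projection of $D_\infty$ onto $M_n(D^+)$. So the algebras $M_n(D^+)\op B$ are closed subalgebras of $D_\infty\op B$ with dense union. By continuity and matrix stability, the corner inclusion $D^+\to D_\infty$ induces an isomorphism on $K_*(-\op B)$ for every $B$. Using Lemma \ref{five} we obtain
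$$
D\in{\mathcal N}_B\ \Longleftrightarrow\ D^+\in{\mathcal N}_B\ \Longleftrightarrow\ D_\infty\in{\mathcal N}_B .
$$

\medskip\noindent{\bf Step 2:} Choose a finite or infinite sequence of nonzero idempotent matrices $q_j$ over $D^+$ whose classes generate $K_0(D^+)$. Place them in consecutive diagonal blocks of $D_\infty$, and let $P$ be their closed linear span. The compression to the first $k$ blocks projects $P$ onto the span of $q_1,\ldots,q_k$, which is isomorphic to the algebra $\C^k$. As in Step 1 it follows that $K_*(P\op B)=\bigoplus_jK_*(B)$. In particular $P\in{\mathcal N}_B$, the group $K_0(P)$ is free on the classes $[q_j]$, and $K_1(P)=0$. Put
$$
D'=\{f\in C([0,1],D_\infty):\ f(0)=0,\ f(1)\in P\}.
$$
This algebra is separable and lies in the null-homotopic algebra $C_0((0,1],D_\infty)$. There are extensions
$$
0\to\Sigma D_\infty\to D'\to P\to0,\qquad 0\to\Sigma D_\infty\to C_0((0,1],D_\infty)\to D_\infty\to0 .
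$$
By Lemma \ref{five} and Step 1, $D'\in{\mathcal N}_B$ if and only if $D\in{\mathcal N}_B$. The map $K_0(P)\to K_0(D_\infty)=K_0(D^+)$ is surjective, so the six-term sequence gives $K_1(D')=0$ and an exact sequence
\begin{equation}\label{cone}
0\to K_1(D)\to K_0(D')\to K_0(P)\to K_0(D^+)\to0 .
\end{equation}
If $D\subset N$ as in Step 1, then $D'$ is a closed subalgebra of the separable nuclear $C^*$-algebra $C([0,1],{\mathcal K}\otimes N^+)$.

\medskip\noindent{\bf Step 3:} Apply the construction to $D'$ and call the result $D''$. Then $K_1(D'')=0$. Since $K_1(D')=0$, the sequence (\ref{cone}) for $D'$ shows that $K_0(D'')$ is a subgroup of a free abelian group. So it has a basis $(z_j)$. For large $n_j$ the element $z_j+n_j[1]$ is the class of a nonzero idempotent matrix over $(D'')^+$. Together with $[1]$, these classes form a basis of $K_0((D'')^+)$.

Apply the construction a third time, with this choice of idempotents, and call the result $D^\circ$. Now the last map in (\ref{cone}) is bijective, so $K_*(D^\circ)=0$. We have $D\in{\mathcal N}_B$ if and only if $D^\circ\in{\mathcal N}_B$. The source of $\kappa_{D^\circ,B}$ is zero, so the latter condition says that its target is zero.
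\end{proof}

\subsection{Passing to the space $\ell^1$}

\begin{prop}\label{model}
For every separable Banach algebra $D$ there is a Banach algebra $M$, isometric to $\ell^1$ as a Banach space, such that
$$
K_*(M\op B)\,\simeq\,K_{*+1}(D\op B)
$$
for all Banach algebras $B$.
\end{prop}

\begin{proof}
Let $F$ be the $\ell^1$-algebra of the free semigroup on countably many letters. It is null-homotopic, through the endomorphisms that multiply a word of length $n$ by $t^n$ for $0\le t\le1$. Sending the letters to a dense sequence in the unit ball of $D$ defines a contractive surjective homomorphism $F\to D$. Let $I$ be its kernel and let $(\rho_n)$ be a dense sequence in the unit ball of $I$. Put
$$
M=\ell^1(\N,F^+),\qquad \varphi:M\to F,\quad \varphi((f_n))=\sum_nf_n\rho_n .
$$
The space $M$ is isometric to $\ell^1$. The map $\varphi$ is a contractive map of left $F$-modules whose range is a dense subspace of $I$. Give $M$ the product of Lemma \ref{module}.

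The product of $M\op B$ is then the one that Lemma \ref{module} attaches to the module map $\varphi\otimes1:M\op B\to F\op B$. By Proposition \ref{exact}, the closure of the range of $\varphi\otimes1$ is the kernel $J$ of the surjection $F\op B\to D\op B$. Since $K_*(F\op B)=0$, we conclude that
$$
K_*(M\op B)\simeq K_*(J)\simeq K_{*+1}(D\op B).
$$
\end{proof}

\section{Main results}

\begin{theorem}\label{pair}
The Banach algebras $R$ and $S$ of Definition \ref{RS} are finitely generated, $R$ is a closed subalgebra of a nuclear $C^*$-algebra, and the external product
$$
K_*(R)\otimes K_*(S)\otimes\Q\,\longrightarrow\,K_*(R\op S)\otimes\Q
$$
is not surjective.
\end{theorem}

\begin{proof}
Both algebras are generated, as Banach algebras, by the $p$ elements $x_t$. The second assertion is Lemma \ref{nuclear}. The linear extension of $\tau_*$ to $K_0(R\op S)\otimes\Q$ vanishes on external products by \ref{vanish}, and takes the value $1$ on $[e]$ by \ref{idem}.
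\end{proof}

\begin{theorem}\label{zero}
There exist separable Banach algebras $A_1$ and $A_2$ with
$$
K_*(A_1)=K_*(A_2)=0\qquad\text{and}\qquad K_*(A_1\op A_2)\otimes\Q\neq0 ,
$$
such that $A_1$ is a closed subalgebra of a separable nuclear $C^*$-algebra.
\end{theorem}

\begin{proof}
Put $A_1=R^\circ$ and $A_2=S^\circ$, in the notation of Proposition \ref{acyclic}. By Theorem \ref{pair} we have $R\notin{\mathcal N}_S$, so $K_*(A_1\op S)\otimes\Q\neq0$. Thus $\kappa_{S,A_1}$ has zero source and nonzero target, and $S\notin{\mathcal N}_{A_1}$. A second application of \ref{acyclic} gives $K_*(A_2\op A_1)\otimes\Q\neq0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $D=A_1\oplus A_2$, and let $A$ be the algebra that Proposition \ref{model} attaches to $D$. Taking $B=\C$ there gives $K_*(A)=0$. Moreover
$$
K_*(A\op A)\simeq K_{*+1}(D\op A)\simeq K_*(D\op D),\qquad
K_*(A_1\op A)\simeq K_{*+1}(A_1\op D).
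$$
Both $D\op D$ and $A_1\op D$ contain the algebra $A_1\op A_2$ as a direct summand. So the claims follow from Theorem \ref{zero}.
\mbox{}\hfill$\Box$\medskip

We return to local cyclic homology. A $\Z/2\Z$-graded vector space is regarded as an ind-complex with zero differential, namely as the formal inductive limit of its finite-dimensional subspaces. We use two facts, both recalled in \cite[Section 7, (7.17) and (7.18)]{Pu2}. For unital Banach algebras $C$ and $C'$ there is a chain homotopy equivalence
\begin{equation}\label{EZ}
\CC(C)\op\CC(C')\,\simeq\,\CC(C\op C').
\end{equation}
Also, the projective tensor product with an ind-complex preserves the isomorphisms of the derived ind-category.

\begin{theorem}\label{cyclic}
There exists a unital Banach algebra $C$, isometric to $\ell^1$ as a Banach space, whose analytic cyclic bicomplex is not isomorphic to $K_*(C)\otimes\C$ in the derived ind-category.
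\end{theorem}

\begin{proof}
Let $A$ be as in Theorem \ref{main}. Both $A^+$ and $A^+\op A^+$ are isometric to $\ell^1$. We have $K_*(A^+)\otimes\C=\C$. If $\CC(A^+)$ is not isomorphic to $\C$, take $C=A^+$.

Otherwise take $C=A^+\op A^+$. The two facts above give $\CC(C)\simeq\C$. On the other hand $K_*(C)=\Z\oplus K_*(A\op A)$, so $K_*(C)\otimes\C$ has dimension at least two. The inductive limit of the homology groups of an ind-complex vanishes on weakly contractible objects, and is therefore an invariant in the derived ind-category. It distinguishes $\CC(C)$ from $K_*(C)\otimes\C$.
\end{proof}

The theorem concerns the complex and not just its homology, and the proof does not say which of the two algebras is the counterexample. In return, it uses nothing about the cyclic complex beyond its behaviour under tensor products. It therefore applies in the same way to any other theory with that behaviour.

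\end{document}
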